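\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcounter{intropar}
\newcommand{\para}{\par\medskip\noindent\stepcounter{intropar}\textbf{\theintropar.}\ }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Free subgroups and Hirsch lengths]%
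{Free subgroups and Hirsch lengths of groups with few relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a group $G$ with a presentation of deficiency $\delta\le 1$, we study
the rank loci of the Alexander matrix in all characteristics. We deduce that
$G$ contains a non-abelian free subgroup whenever $b_1(G)\ge 5-2\delta$.
We also answer a question of Hillman on solvable groups of finite Hirsch
length with balanced presentations: the only one with $b_1\ge 3$ is $\Z^3$,
whereas for $b_1=2$ every Hirsch length $h\ge 2$ occurs.
\end{abstract}

\maketitle

\section*{Introduction}

\para
A presentation with $n$ generators and $m$ relators has {\em deficiency}
$\delta=n-m$, and is called {\em balanced} if $\delta=0$. A group $G$ with few
relations and with large first Betti number $b_1(G)$ is expected to be big.
This leads to the following questions.
\begin{enumerate}
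\item[(I)] For which values of $\delta$ and $b_1(G)$ must $G$ contain the
free group $F_2$?
\item[(II)] If $G$ is solvable and has a balanced presentation, how does
$b_1(G)$ constrain the Hirsch length $h(G)$?
\end{enumerate}
We approach both through the set of characters at which the Alexander matrix of
$G$ drops rank. A shortage of relators bounds the dimension of this set from
below, while the absence of free subgroups bounds it from above.

\para
If $\delta\ge 2$, then $G$ contains $F_2$, by a theorem of B.~Baumslag and
Pride~\cite{BP}. For $\delta\le 0$, the general results known to us come from
the Golod--Shafarevich inequality. Suppose, for instance, that $\delta=0$ and
$b_1(G)\ge 5$. Then $G$ has an infinite torsion quotient (Wilson~\cite{Wi}), its
pro-$p$ completions contain non-abelian free pro-$p$ groups
(Zelmanov~\cite{Ze}), and it is not amenable (Ershov, see~\cite{Er}). These
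results do not give a free subgroup of $G$ itself. Indeed, their
conclusions also hold for torsion groups of Golod's type.

Our contribution to question (I) is Theorem~\ref{thm:free}. It states that, for
every $\delta\le 1$,
\[
b_1(G)\ge 5-2\delta \quad\Longrightarrow\quad G \text{ contains } F_2 .
\]
In fact, $G$ splits as a non-ascending HNN extension. In particular, this applies
to every group with a balanced presentation and $b_1\ge 5$.

\para
The proof takes up the first three sections. Let $K$ be the kernel of an
epimorphism $G\to\Z^b$, and view $K/K'$ as a module over the ring of Laurent
polynomials. In Section~\ref{sec:alex}, we recall that the support of this module is
determinantal away from the trivial character. Its components there have
codimension at most $2-\delta$.

This says nothing if the support is empty, or is reduced to the trivial
character. In Section~\ref{sec:trivial}, we exclude both possibilities when
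$b\ge 4-\delta$, by means of the syzygy theorem of Evans and
Griffith~\cite{EG1}. The idea of applying that theorem at an isolated point of a
cohomology jump locus is due to Pareschi and Popa~\cite{PP}, who used it for
compact K\"ahler manifolds.

In Section~\ref{sec:free}, we obtain a free subgroup from a component of dimension
greater than $b/2$. This step is a form of the theory of Bieri, Strebel and
Groves \cite{BS1,BS2,BG}.

\para
Question (II) has been studied by Hillman, in connection with embeddings of
$3$-manifolds in $S^4$. He proved in \cite{Hi1} that $\Z^3$ is the only
nilpotent group with a balanced presentation and $b_1\ge 3$. In \cite{Hi2}, he
extended the bound $b_1\le 3$ to virtually solvable groups of finite Hirsch
length, and showed that the Hirsch length is unrestricted when $b_1=1$. For $b_1=2$
and $b_1=3$, he found metabelian groups of arbitrarily large Hirsch length that
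satisfy the necessary condition $b_2\le b_1$. He left open whether a solvable
group with an actual balanced presentation can have $b_1=2$ or $3$ and Hirsch
length greater than $5$; see \cite[\S2]{Hi2}. We take the question to be about finite
Hirsch length, since the group of G.~Baumslag~\cite{Ba}, recalled in the same
section of \cite{Hi2}, has a balanced presentation, $b_1=2$, and $h=\infty$.

In Section~\ref{sec:rank}, we show that the answer is negative for $b_1=3$: the
group must be $\Z^3$. Rational coefficients show only that $K/K'$ is a torsion
group. To remove the torsion, we show that a prime at which the support jumps
would force a free subgroup.

\para
In Section~\ref{sec:exm}, we show that the answer is positive for $b_1=2$, and
list all pairs $(b_1,h)$ with $b_1\ge 1$ and $h<\infty$ that occur.
Hillman also asks, in \cite[\S3]{Hi2}, for good upper bounds on the deficiency of a
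virtually nilpotent group in terms of its Hirsch length. We observe that no such
bound tends to $-\infty$: there are virtually nilpotent groups of arbitrarily
large Hirsch length with $3$ generators and $4$ relators. These examples all use
the commutation argument of \cite{Ba}.

Two neighboring cases are not decided here. We do not know whether a group with a
balanced presentation and $b_1=4$ must contain $F_2$; for $b_1=3$, the group $\Z^3$
does not. Nor do we know whether a solvable group with a balanced presentation and
$b_1=3$ can have infinite Hirsch length.

\section{Alexander matrices and supports}
\label{sec:alex}

This section fixes the notation, and records the estimate on supports
that comes from the shape of the Alexander matrix.

\subsection{The chain complex}
\label{subsec:setup}
Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$. It is convenient to
replace the deficiency by the Euler characteristic of the presentation
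$2$-complex,
\[
\chi=1-n+m=1-\delta .
\]
We assume throughout that $\chi\ge 0$. Balanced presentations are those with
$\chi=1$.

Fix an epimorphism $\alpha\colon G\to H$ onto a free abelian group of rank
$b\ge 1$, and let $K$ be its kernel. We do not require $b=b_1(G)$. Let $\K$ be
either $\Z$ or a field. Write $\Lambda_\K=\K[H]$, and let $I$ be the augmentation
ideal of this ring. The cover of the presentation complex corresponding to $K$ has
chain complex
\begin{equation}
\label{eq:complex}
\Lambda_\K^m \xrightarrow{\ A\ } \Lambda_\K^n \xrightarrow{\ d\ } \Lambda_\K .
\end{equation}
Here $d(e_j)=\alpha(x_j)-1$, and $A=\big(\alpha(\partial r_i/\partial x_j)\big)$
is the {\em Alexander matrix} of Fox derivatives, an $m\times n$ matrix acting on
row vectors; see \cite{Fo}. The image of $d$ is $I$. The homology in the middle is
the finitely generated $\Lambda_\K$-module
\[
B_\K=H_1(K;\K)=(K/K')\otimes\K .
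\]
We denote its support by $\Supp B_\K$.

\subsection{Determinantal loci}
Let $A_j$ be the $m\times(n-1)$ matrix obtained by deleting the $j$th column of
$A$. The next three statements are standard; compare Hironaka~\cite{Hk}.

\begin{lem}
\label{lem:column}
Let $\p$ be a prime ideal of $\Lambda_\K$ that does not contain $I$. Then there is an
index $j$ such that, after localizing at $\p$:
\begin{enumerate}
\item[(a)] the matrix $A_j$ is a presentation matrix for $B_\K$;
\item[(b)] the $j$th column of $A$ is a linear combination of the others.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\alpha(x_j)-1$ generate $I$, so one of them becomes a unit at
$\p$. For that $j$, forgetting the $j$th coordinate maps $(\ker d)_\p$
isomorphically onto $(\Lambda_\K)_\p^{n-1}$. This gives (a). Part (b) holds because
each row of $A$ lies in $\ker d$.
\end{proof}

\begin{prop}
\label{prop:height}
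If $\p$ is a minimal element of $\Supp B_\K$, and $\p$ does not contain $I$, then
$\hgt\p\le\chi+1$.
\end{prop}

\begin{proof}
Choose $j$ as in Lemma~\ref{lem:column}. Since $(B_\K)_\p\ne 0$, we have $n\ge 2$.
Since $\chi\ge0$, we have $m\ge n-1$. A prime contained in $\p$ belongs to
$\Supp B_\K$ if and only if it contains all minors of size $n-1$ of $A_j$. So
$\p$ is minimal over the ideal of those minors. By the theorem of Macaulay and Eagon
\cite[Theorem~13.10]{Ma}, a prime minimal over the minors of size $t$ of an
$r\times s$ matrix over a Noetherian ring has height at most $(r-t+1)(s-t+1)$.
In our case the bound is $m-n+2=\chi+1$.
\end{proof}

Let $\LL$ be a field, and $\rho\colon H\to\LL^*$ a character, which we also view
as a character of $G$. A {\em $\rho$-cocycle} is a map $c\colon G\to\LL$ such that
$c(gg')=c(g)+\rho(g)c(g')$.

\begin{lem}
\label{lem:cocycle}
Let $\K\subset\LL$ be fields, and let $\rho\colon H\to\LL^*$ be a non-trivial
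character. Suppose that the kernel of the induced map $\Lambda_\K\to\LL$ belongs to
$\Supp B_\K$. Then, for every $t\in G$, there is a non-zero $\rho$-cocycle $c$ with
$c(t)=0$.
\end{lem}

\begin{proof}
The kernel does not contain $I$, since $\rho\ne1$. By Lemma~\ref{lem:column},
the evaluated matrix satisfies $\rank A(\rho)=\rank A_j(\rho)\le n-2$. A cocycle on
the free group may take arbitrary values on the generators, and its value on $r_i$
is $\sum_l\rho(\partial r_i/\partial x_l)\,c(x_l)$. Hence the $\rho$-cocycles on $G$
form a vector space of dimension $n-\rank A(\rho)\ge 2$. The equation $c(t)=0$ is a
single linear condition on this space.
\end{proof}

\begin{example}
The group $F_2\times F_2$ has a presentation with $4$ generators and $4$
relators. If $\alpha$ is the abelianization map and $\K$ is a field, then
$\Supp B_\K$ is the union of two coordinate $2$-tori in a $4$-torus. So the bound
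in Proposition~\ref{prop:height} is attained.
\end{example}

\begin{example}
\label{exm:prime}
The free product $\Z^3*(\Z/p\Z)$, with $p$ prime, also has a balanced presentation.
Let $\alpha$ be the projection onto $\Z^3$. Then $B_\Z=\F_p[H]$. The support is empty
over $\Q$, but is the whole torus over $\F_p$.
\end{example}

\section{The trivial character}
\label{sec:trivial}

Proposition~\ref{prop:height} does not apply at the ideal $I$, where the map $d$
fails to split. Here we treat that point by homological methods.

\subsection{Two results from commutative algebra}
Let $R$ be a regular local ring of dimension $b$ that contains a field. We shall use
the following theorems.
\begin{enumerate}
\item[(A)] {\em The acyclicity lemma} of Peskine and Szpiro \cite{PS}; see also
\cite[Lemma~20.11]{Ei}. Let $0\to E_s\to\cdots\to E_0$ be a complex of finitely
generated free $R$-modules, with $s\le b$. If its homology in positive degrees has
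finite length, then that homology is zero.

\item[(B)] {\em The syzygy theorem} of Evans and Griffith \cite{EG1}; see also
\cite[Chapter~3]{EG2}. Let $N$ be a finitely generated $R$-module such that
$\depth N_\q\ge\min(k,\hgt\q)$ for all $\q\in\Supp N$. If $N$ is not free, then
$\rank N\ge k$.
\end{enumerate}

\begin{prop}
\label{prop:isolated}
Let $\K$ be a field. Suppose that the localization $(B_\K)_I$ has finite length,
possibly zero. Then:
\begin{enumerate}
\item[(a)] $b\le\chi+2$.
\item[(b)] If $\chi=1$ and $b=3$, then $(B_\K)_I=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $b\ge3$. The ring $R=(\Lambda_\K)_I$ is regular local, of dimension
$b$. Let $C_2\to C_1\to C_0$ be the localization of \eqref{eq:complex} at $I$. Its
homology in degrees $0$ and $1$ has finite length. Therefore, at any non-maximal prime
$\q$ of $R$, it becomes the direct sum of a split exact complex and a free module of
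rank $\chi$ in degree $2$.

(a) Consider the dual complex
\begin{equation}
\label{eq:dual}
0\to C_0^*\xrightarrow{\ d^*\ } C_1^*\xrightarrow{\ A^*\ } C_2^* ,
\end{equation}
and let $N$ be the cokernel of $A^*$. By the previous paragraph, the homology of
\eqref{eq:dual} at $C_0^*$ and $C_1^*$ has finite length, and $N_\q$ is free of rank
$\chi$ for every non-maximal $\q$. By (A), the complex \eqref{eq:dual} is a free
resolution of $N$.

If $N$ were free, this resolution would split. Then $d^*$ would be a split
injection, and $d$ would be onto. But the image of $d$ is the maximal ideal of $R$.
So $N$ is not free, and in particular is not zero.

Since $N$ has projective dimension at most $2$, the Auslander--Buchsbaum formula
gives $\depth N\ge b-2$. Thus $N$ satisfies the hypothesis of (B) with $k=b-2$. We
conclude that $\chi=\rank N\ge b-2$.

(b) Let $E$ be the kernel of $C_2\to C_1$. It has rank $\chi=1$. It is reflexive, being
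the kernel of a map between finitely generated free modules over a domain. Since $R$
is a unique factorization domain, $E$ is free. The complex of free modules
\[
0\to E\to C_2\to C_1\to C_0
\]
has length $3=b$, and its only homology in positive degrees is $(B_\K)_I$. By (A), this
module vanishes.
\end{proof}

The groups $\Z^2$ and $\Z^3$ show that equality can hold in (a).

\begin{cor}
\label{cor:dim}
If $b\ge\chi+3$, then $\dim\Supp B_\K\ge b-\chi-1$, for every field $\K$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:isolated}(a), the module $(B_\K)_I$ does not have finite
length. Hence some minimal element $\p$ of $\Supp B_\K$ is strictly contained in $I$.
By Proposition~\ref{prop:height}, we have
$\dim\Lambda_\K/\p=b-\hgt\p\ge b-\chi-1$.
\end{proof}

\section{Free subgroups}
\label{sec:free}

We now pass from large supports to splittings of $G$, and prove our result on
question~(I).

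\subsection{HNN splittings}
\label{subsec:hnn}
Let $\psi\colon G\to\Z$ be an epimorphism. Since $G$ is finitely presented, a theorem
of Bieri and Strebel \cite[Theorem~A]{BS1} expresses $G$ as an HNN extension, whose base
$D\subset\ker\psi$ and associated subgroups are finitely generated, and whose stable
letter maps to a generator of $\Z$. We call this a {\em splitting along $\psi$}.

The splitting is {\em ascending} if one of the associated subgroups equals $D$. In that
case, with $t$ the stable letter or its inverse,
\begin{equation}
\label{eq:union}
\ker\psi=\bigcup_{j\ge0}t^{-j}D\,t^{j}.
\end{equation}
If the splitting is not ascending, then $G$ contains $F_2$; see \cite{BS1}.

The next proposition can be extracted from \cite{BS2} and \cite{BG}. We give a direct
proof.

\begin{prop}
\label{prop:half}
Suppose that $\dim\Supp B_\K>b/2$, for some field $\K$. Then there is an epimorphism
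$\psi\colon G\to\Z$ along which no splitting is ascending. In particular, $G$
contains $F_2$.
\end{prop}

\begin{proof}
Extension of scalars preserves the dimension of the support, so we may take $\K$
algebraically closed. View $\Supp B_\K$ as a subvariety of the torus
$\T=\Hom(H,\K^*)$, and let $V$ be an irreducible component with $2\dim V>b$.

The non-empty fibers of the multiplication map $V\times V\to\T$ have positive
dimension. Choose an irreducible curve $Z$ in one of them, and let $\LL$ be its
function field. The two projections $Z\to V$ give characters
$\rho_1,\rho_2\colon H\to\LL^*$, whose product takes values in $\K^*$. The kernels of
the two induced maps $\Lambda_\K\to\LL$ contain the ideal of $V$, and so belong to
$\Supp B_\K$.

A point of $Z$ is determined by its first coordinate. Hence $\rho_1(y)$ is a
non-constant function, for some $y\in H$. Choose a discrete valuation $v$ of $\LL$,
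trivial on $\K$, with $v(\rho_1(y))\ne0$. Then there are an integer $e>0$ and an
epimorphism $\psi\colon G\to\Z$ such that
\[
v(\rho_1(g))=e\,\psi(g)\quad\text{and}\quad v(\rho_2(g))=-e\,\psi(g),
\qquad\text{for all } g\in G .
\]

Suppose that some splitting along $\psi$ is ascending, and let $D$ and $t$ be as in
\eqref{eq:union}. Since $\psi(t)=\pm1$, one of the two characters, call it $\rho$,
satisfies $v(\rho(t))<0$. Lemma~\ref{lem:cocycle} provides a non-zero $\rho$-cocycle
$c$ with $c(t)=0$. The cocycle identity gives
\begin{equation}
\label{eq:conj}
c(t^{j}g\,t^{-j})=\rho(t)^{j}c(g),\qquad\text{for } g\in G \text{ and } j\in\Z .
\end{equation}

On $\ker\psi$, the values of $\rho$ have valuation zero. So, for each integer $k$, the
set
\[
U_k=\{g\in\ker\psi\mid v(c(g))\ge k\}
\]
is a subgroup. As $D$ is finitely generated, it lies in some $U_k$. By
\eqref{eq:conj}, the same $U_k$ contains $t^{-j}Dt^{j}$ for all $j\ge0$. Hence
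$U_k=\ker\psi$.

On the other hand, $G$ is generated by $t$ and $\ker\psi$, so $c(g)\ne0$ for some
$g\in\ker\psi$. By \eqref{eq:conj}, the valuation of $c(t^jgt^{-j})$ tends to $-\infty$ as
$j\to+\infty$. This is a contradiction.
\end{proof}

\begin{thm}
\label{thm:free}
Let $G$ be a group with a finite presentation of deficiency $\delta\le1$. If
\[
b_1(G)\ge 5-2\delta,
\]
then $G$ is a non-ascending HNN extension with finitely generated base and associated
subgroups. In particular, $G$ contains $F_2$.
\end{thm}

\begin{proof}
Choose $\alpha$ with $b=b_1(G)$. The hypothesis reads $b\ge2\chi+3$. By
Corollary~\ref{cor:dim}, we have $\dim\Supp B_\Q\ge b-\chi-1>b/2$. Now apply
Proposition~\ref{prop:half}.
\end{proof}

\subsection{Hypersurfaces in $S^4$}
Let $M$ be a closed, connected $3$-manifold with a locally flat embedding in $S^4$, and
let $X$ and $Y$ be the two complementary regions. Since $\chi(X)+\chi(Y)=2$, we may
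assume $\chi(X)\le1$. The following restriction on $b_1(M)$ was obtained by Hillman under
additional hypotheses on the groups, such as virtual solvability; see the theorem quoted
in \cite[\S4]{Hi2}.

\begin{cor}
If $X$ has the homotopy type of a finite $2$-complex, and $\pi_1(X)$ does not contain
$F_2$, then $b_1(M)\in\{0,1,2,3,4,6,8\}$.
\end{cor}

\begin{proof}
The Mayer--Vietoris sequence and Alexander duality give
\[
b_1(M)=b_1(X)+b_2(X)=2b_1(X)+\chi(X)-1 .
\]
The group $\pi_1(X)$ has a presentation of deficiency $1-\chi(X)$, so $\chi(X)\ge0$, by
\cite{BP}. Theorem~\ref{thm:free} gives $b_1(X)\le2$ if $\chi(X)=0$, and $b_1(X)\le4$ if
$\chi(X)=1$.
\end{proof}

\section{Groups of finite Hirsch length}
\label{sec:rank}

In this section, we suppose that $K/K'$ has finite torsion-free rank. We make no
assumption on its torsion subgroup, and for that reason we work over $\Z$.

\subsection{Components in characteristic $p$}
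A component of $\Supp B_\Z$ that lies over a prime number $p$ loses one unit of
codimension when it is viewed inside the torus over $\F_p$. As a result,
Proposition~\ref{prop:half} applies to it for smaller values of $b$ than those in
Theorem~\ref{thm:free}.

\begin{thm}
\label{thm:rank}
In the setting of \textup{\ref{subsec:setup}}, suppose that $\chi\ge1$ and
$b\ge2\chi+1$. Suppose also that $G$ does not contain $F_2$, and that
$(K/K')\otimes\Q$ is finite-dimensional. Then:
\begin{enumerate}
\item[(a)] The group $G/K'$ is nilpotent.
\item[(b)] If the presentation is balanced, then $b=3$ and $K=K'$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\p$ be a minimal element of $\Supp B_\Z$. We claim that $\p$ contains $I$.
Suppose not. Then $\hgt\p\le\chi+1$, by Proposition~\ref{prop:height}. There are two
cases.

If $\p\cap\Z=0$, then $\p\Lambda_\Q$ is a prime of the same height, and it belongs to
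$\Supp B_\Q$. Hence $\dim\Supp B_\Q\ge b-\chi-1\ge1$. This is impossible, since $B_\Q$ is
finite-dimensional over $\Q$.

If $\p$ contains a prime number $p$, let $\bar\p$ be its image in $\Lambda_{\F_p}$. A chain
of primes in $\bar\p$ lifts to a chain in $\p$, which can be extended by the zero ideal.
So $\hgt\bar\p\le\chi$. Since $B_{\F_p}=B_\Z/pB_\Z$, Nakayama's lemma shows that
$\bar\p\in\Supp B_{\F_p}$. Hence
\[
\dim\Supp B_{\F_p}\ge b-\chi>b/2 .
\]
By Proposition~\ref{prop:half}, the group $G$ contains $F_2$, contrary to assumption.

This proves the claim. It follows that $I$ lies in the radical of the annihilator of
$B_\Z$. Thus $I^kB_\Z=0$ for some $k$, which means that $G/K'$ is nilpotent.

(b) Now $\chi=1$ and $b\ge3$. For each prime $p$, the module $B_{\F_p}$ is annihilated by
a power of the maximal ideal $I\subset\Lambda_{\F_p}$. So it has finite length, and
coincides with its localization at $I$. Proposition~\ref{prop:isolated} gives first $b=3$,
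and then $B_{\F_p}=0$.

Finally, $B_\Z$ is a finitely generated module over $\Lambda_\Z/I^k$, and hence a finitely
generated abelian group. Since it is $p$-divisible for all $p$, it is zero.
\end{proof}

Example~\ref{exm:prime} shows that the hypothesis on free subgroups cannot be dropped.

\subsection{Solvable groups}
Recall that the Hirsch length of a solvable group is the sum of the torsion-free ranks of
the factors of its derived series. For a virtually solvable group, it is that of any
solvable subgroup of finite index. It bounds the torsion-free rank of every abelian
section.

\begin{cor}
\label{cor:z3}
Let $G$ be a virtually solvable group of finite Hirsch length, with a balanced
presentation and $b_1(G)\ge3$. Then $G/G'\cong\Z^3$, and $G'$ is perfect. If $G$ is
solvable, then $G\cong\Z^3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rank}(b) to any epimorphism $G\to\Z^3$. Its kernel $K$ is perfect,
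so $K=G'$. If $G$ is solvable, then $K$ is trivial.
\end{proof}

\begin{rem}
Under the same hypotheses, Hillman \cite[\S1]{Hi2} showed that $b_1(G)=3$, and that
$G/G'\cong\Z^3$ when $K$ is finitely generated. His argument uses only the inequality
$b_2(G)\le b_1(G)$ over the prime fields. That inequality does not imply
Corollary~\ref{cor:z3}. For instance, as noted in \cite[\S2]{Hi2}, it holds for
$\Z^2\times\langle a,t\mid tat^{-1}=a^2\rangle$.
\end{rem}

\section{Polycyclic examples}
\label{sec:exm}

We finish by constructing groups with $b_1=2$, and by assembling the answer to
question~(II). In all the presentations below, $a_i$ stands for $t^iat^{-i}$.

\subsection{Propagation of commutation}
The following lemma isolates the argument of G.~Baumslag~\cite{Ba}, which is also used in
\cite[\S2]{Hi2}.

\begin{lem}
\label{lem:comm}
Let $(a_i)_{i\in\Z}$ be elements of a group. Fix $l\ge1$ and integers $e_0,\dots,e_l$
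with $e_0=e_l=1$, and put $w_i=a_i^{e_0}a_{i+1}^{e_1}\cdots a_{i+l}^{e_l}$. Suppose that:
\begin{enumerate}
\item[(a)] $a_i$ and $a_j$ commute whenever $|i-j|\le l$;
\item[(b)] there is an element $g$ with $ga_ig^{-1}=w_i$ for all $i$.
\end{enumerate}
Then the elements $a_i$ commute pairwise.
\end{lem}

\begin{proof}
Assume that $a_i$ and $a_j$ commute whenever $|i-j|\le k$, where $k\ge l$. Fix $i$. The
elements $a_{i+1},\dots,a_{i+k}$ generate a central subgroup $C$ of
$\langle a_i,\dots,a_{i+k+1}\rangle$. Put $j=i+k+1-l$, so that $1\le j-i\le k$. Then $a_i$
commutes with $a_j$, and so $w_i$ commutes with $w_j$, by (b). Since $w_i\in a_iC$ and
$w_j\in a_{i+k+1}C$, it follows that $a_i$ commutes with $a_{i+k+1}$. The lemma follows by
induction on $k$.
\end{proof}

\subsection{Balanced presentations with $b_1=2$}
For $q\ge2$, define
\[
P_q=\langle a,s,t\mid st=ts,\ \ sas^{-1}=a^{-1},\ \ a_q=a_0a_1\rangle .
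\]
The relation $[a_0,a_1]=1$ is not imposed. We shall see that it follows from the action of
$s$, and this is what keeps the presentation balanced.

\begin{prop}
\label{prop:pq}
The group $P_q$ is a semidirect product $\Z^q\rtimes\Z^2$, and its abelianization is
$\Z^2$. In particular, it is torsion-free, metabelian and polycyclic, with $b_1=2$ and
$h=q+2$.
\end{prop}

\begin{proof}
Since $s$ commutes with $t$, conjugation by $s$ inverts every $a_i$. Applying it to the
relation $a_{i+q}=a_ia_{i+1}$, we get
\[
(a_ia_{i+1})^{-1}=a_i^{-1}a_{i+1}^{-1}.
\]
So $a_i$ commutes with $a_{i+1}$. By Lemma~\ref{lem:comm}, with $l=1$ and $g=t^q$, the
subgroup $W$ generated by the $a_i$ is abelian. It is normal, with quotient $\Z^2$.

Let $S=\Z[x]/(x^q-x-1)$. This ring is free abelian of rank $q$, and $x$ is a unit in it.
The assignment $x^i\mapsto a_i$, for $i\in\Z$, defines an epimorphism $S\to W$. Form
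$S\rtimes\Z^2$, with $t$ acting as multiplication by $x$, and $s$ as multiplication by
$-1$. The relations of $P_q$ hold in this group, with $a=1\in S$. The resulting
homomorphism $P_q\to S\rtimes\Z^2$ restricts to an inverse of $S\to W$, and induces the
identity on $\Z^2$. So it is an isomorphism.

In the abelianization, the last relation reads $a=a^2$. Hence $P_q/P_q'\cong\Z^2$.
\end{proof}

The groups $P_q$ also show that, for balanced presentations, the bound $b\ge2\chi+1$ in
Theorem~\ref{thm:rank} cannot be lowered.

\subsection{Virtually nilpotent groups}
Let $u=\sum_{i=0}^l e_ix^i$, with $l$ and $e_i$ as in Lemma~\ref{lem:comm}. Let
$f=\sum_i f_ix^i$ be a monic integral polynomial such that $x$ and $u$ are units in
$S=\Z[x]/(f)$. Define
\[
\Gamma(u,f)=\Big\langle a,s,t\ \Big|\ st=ts,\ \ sas^{-1}=\prod_i a_i^{e_i},\ \
\prod_i a_i^{f_i}=1,\ \ [a_0,a_j]=1\ \ (1\le j\le l)\Big\rangle ,
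\]
where the products are taken in increasing order of $i$. This presentation has deficiency
$-l$.

\begin{prop}
\label{prop:vnilp}
For every $q\ge1$, there exist:
\begin{enumerate}
\item[(a)] a torsion-free, virtually nilpotent group of Hirsch length $2q+2$, with $3$
generators and $4$ relators;
\item[(b)] a torsion-free nilpotent group of Hirsch length $q+2$, with $3$ generators and
$5$ relators.
\end{enumerate}
\end{prop}

\begin{proof}
We first identify $\Gamma(u,f)$. By Lemma~\ref{lem:comm}, with $g=s$, the subgroup $D$
generated by the $a_i$ is abelian. Since $sDs^{-1}\subset D$, the normal closure of $a$ is
the increasing union of the groups $s^{-j}Ds^{j}$, and so is abelian too. As a module over
$\Z[s^{\pm1},t^{\pm1}]$, it is generated by $a$ and annihilated by $s-u(t)$ and $f(t)$. It
is therefore a quotient of $S$. As in the proof of Proposition~\ref{prop:pq}, we conclude
that $\Gamma(u,f)\cong S\rtimes\Z^2$, with $t$ acting by $x$ and $s$ acting by $u$.

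(a) Take $u=1+x$ and $f=(x^2+x+1)^q$. Then $x^3-1$ and $u^6-1$ are divisible by $x^2+x+1$,
and so are nilpotent in $S$. Hence $x$ and $u$ are units, and the finite-index subgroup
$S\rtimes\langle s^6,t^3\rangle$ is nilpotent.

(b) Take $u=1-x+x^2$ and $f=(x-1)^q$. Then $x-1$ and $u-1$ are nilpotent in $S$, and so
$\Gamma(u,f)$ is nilpotent.
\end{proof}

\subsection{Classification}
It remains to collect the groups with $b_1=1$, and those of small Hirsch length. For
$q\ge2$, let
\[
Q_q=\langle a,t\mid [a_0,a_1]=1,\ \ a_q=a_0a_1\rangle .
\]
Apart from a sign in the second relation, these are the groups of \cite[\S2]{Hi2}. The
argument for Proposition~\ref{prop:pq}, with $s$ omitted, shows that
$Q_q\cong\Z^q\rtimes\Z$ and $b_1(Q_q)=1$.

The Heisenberg group $\langle x,y\mid [x,[x,y]],\,[y,[x,y]]\rangle$ and the group $\Z^3$
have balanced presentations. So do $\Z$, $\Z^2$ and the Klein bottle group, after a
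trivial relator is added. All these groups are listed in Table~\ref{tab:pairs}.

\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|c|}
\hline
b_1 & h=1 & h=2 & h=3 & 4\le h<\infty\\
\hline\hline
1 & \Z & \text{Klein bottle} & Q_2 & Q_{h-1}\\
\hline
2 & \text{none} & \Z^2 & \text{Heisenberg} & P_{h-2}\\
\hline
3 & \text{none} & \text{none} & \Z^3 & \text{none}\\
\hline
\ge4 & \text{none} & \text{none} & \text{none} & \text{none}\\
\hline
\end{array}
\]
\caption{Examples of solvable groups with balanced presentations, by first Betti number
and Hirsch length.}
\label{tab:pairs}
\end{table}

The entries marked ``none'' follow from the inequality $b_1\le h$ and from
Corollary~\ref{cor:z3}. We have proved:

\begin{thm}
Let $b\ge1$ and $h$ be integers. There is a solvable group with a balanced presentation,
first Betti number $b$ and Hirsch length $h$ if and only if
\[
b\le2\ \text{ and }\ h\ge b,\qquad\text{or}\qquad b=h=3 .
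\]
Each of these pairs is realized by a torsion-free, metabelian, polycyclic group. The pair
$(3,3)$ is realized only by $\Z^3$.
\end{thm}

\end{document}
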